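\documentclass[11pt]{article}
\usepackage{amsthm,amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\F}{\mathcal{F}}
\newcommand{\PP}{\mathcal{P}}

\begin{document}

\title{Impasses That Survive Kempe Changes\\ and Local Recoloring}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For every $r$ we construct an internally 6-connected planar triangulation and a 4-coloring of all its vertices but one that cannot be completed by any sequence of Kempe changes and recolorings of at most $r$ vertices at a time, even if the uncolored vertex is allowed to move. We also show that Heesch's four-leg obstacle to reducibility remains an obstacle when any number of Kempe changes may be used.
\end{abstract}

\section{Introduction}

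In 1879 Kempe \cite{kempe} proposed to prove the four-color theorem by deleting a vertex of degree at most five, coloring the rest, and interchanging colors on two-colored components until the missing vertex could be colored. Heawood \cite{heawood} found the gap in the case of degree five. The correct proofs \cite{ah,rsst} keep Kempe's interchanges, but replace his single vertex by hundreds of configurations, many of them with a ``reducer'' that is substituted before the rest is colored. Steinberger \cite{st} showed that reducers can be dispensed with: there is an unavoidable set of $D$-reducible configurations, for which deletion and Kempe changes suffice. Inoue et al.\ \cite{in1,in2} have since built a linear-time coloring algorithm on such configurations.

The test for $D$-reducibility is pessimistic. After every interchange it allows the remaining chains to join the ring in the worst possible way, whether or not a single graph could go on doing so forever. One may therefore hope that Kempe changes are far stronger than the test admits, and that the long lists of configurations could be replaced by a search. Errera \cite{errera} found a map on which Kempe's own moves run in a cycle, but further interchanges, such as those of Kittell \cite{kittell}, resolve his impasse. Searches of this kind work well in practice \cite{ms,hw}. Tilley \cite{tilley} met no failure in over 200,000 trials, and asked whether Kempe changes always suffice.

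The simplest forms of this hope have recently been refuted. Baldridge, Kauffman and McCarty \cite{bkm} gave a counterexample for one particular sequence of interchanges. The note \cite{note}, which we know from its citation in \cite{gap}, gives triangulations with 67 to 99 vertices in which Kempe changes cannot always free a vertex of degree five. This is the closest earlier work. Examples of bounded size leave two natural remedies available. One can let the search recolor a bounded number of vertices at will, and move the uncolored vertex around. Or one can delete a few more vertices and again try all Kempe changes.

In this paper we show that the first remedy fails for every bound, even in the internally 6-connected triangulations to which the four-color theorem reduces (Theorem \ref{search}). We also limit the second. Heesch \cite{heesch} conjectured, and Whitney and Tutte \cite{wt} proved, that a vertex with four neighbors on the ring is an obstacle to $D$-reducibility. We prove, for four consecutive neighbors, that it is an obstacle to arbitrary sequences of Kempe changes (Theorem \ref{legs}). It follows that a proof of Steinberger's type needs a configuration of ring-size at least ten, however its Kempe changes are analyzed.

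We fall short of a characterization of the configurations that Kempe changes can reduce. In particular we do not treat Heesch's other two obstacles, for which see \cite{strom}. Theorem \ref{search} also says nothing about searches that keep several vertices uncolored at once.

Section 2 states the results and derives them from two lemmas. Section 3 proves the first, which gives an impasse at a vertex of degree five. The existence of such an impasse is the result of \cite{note}; we include a construction that can be checked by hand, starting from Errera's map. Section 4 proves the second, which makes the colorings of any triangulated disc locally rigid without giving them new Kempe changes. We use neither a computer nor the four-color theorem.

\section{Blocked Configurations}

A \emph{coloring} is a proper 4-coloring of the vertices. A \emph{Kempe change} interchanges two colors on one component of the subgraph that they induce. A set of colorings is \emph{closed} if no Kempe change leads out of it. A closed set is invariant under permutations of the colors.

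A Kempe change in a graph restricts to a sequence of Kempe changes in any subgraph. So if some subgraphs of $G$ are each given a closed set, the colorings of $G$ that restrict into all of these sets form a closed set. We call this \emph{gluing} the closed sets.

A circuit of a triangulation is \emph{short} if it has length at most 4 and a vertex on each side, or length 5 and two vertices on each side. A simple triangulation is \emph{internally 6-connected} if it has minimum degree 5 and no short circuit. Birkhoff \cite{birkhoff} showed that a minimal counterexample to the four-color theorem would have this property.

A \emph{state} of a triangulation $T$ is a coloring of $T$, or of $T$ minus one vertex, called the \emph{hole}. Kempe changes of a state are made in the colored subgraph. An \emph{$r$-move} replaces a state by any state that differs from it on at most $r$ vertices, where being the hole counts as a fifth value.

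\begin{theorem}\label{search}
For every $r$ there is an internally 6-connected triangulation $T$, a vertex $v$ of degree 5, and a coloring of $T-v$ from which no sequence of Kempe changes and $r$-moves leads to a coloring of $T$.
\end{theorem}

A \emph{disc} is a loopless plane graph, possibly with parallel edges, whose finite faces are triangles and whose infinite face is bounded by a circuit, the \emph{ring}. The length of the ring is the \emph{ring-size}, and the other vertices are \emph{internal}. A \emph{configuration} is a simple disc whose ring has no chords, which has an internal vertex, and whose internal vertices have degree at least 5. (Thus our configurations include their rings, like the free completions of \cite{rsst,st}.) The internal vertices of a configuration induce a connected graph.

\begin{definition}
A configuration $S$ is \emph{blocked} if there is a disc $D$ with the same ring, and a nonempty closed set of colorings of $D$, none of which extends to $S\cup D$. Otherwise $S$ is \emph{Kempe-reducible}.
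\end{definition}

\noindent Every $D$-reducible configuration is Kempe-reducible, because the ring colorings of a closed set are consistent in the sense of \cite{st}. If $S$ is blocked, then no argument can show that its internal vertices may always be deleted and restored by Kempe changes.

Call an internal vertex $x$ of $S$ \emph{exposed} if its neighbors on the ring can be listed as $y_1,\dots,y_m$, where $m\ge4$ and each $xy_jy_{j+1}$ is a face. If $x$ is not the only internal vertex, deleting $y_2,\dots,y_{m-1}$ leaves a configuration $S_x$. Its ring passes through $x$ and is shorter than that of $S$.

\begin{theorem}\label{legs}
A configuration with one internal vertex is blocked. If $S$ has more internal vertices, $x$ is exposed and $S_x$ is blocked, then $S$ is blocked.
\end{theorem}

\noindent For example, every configuration whose internal vertices induce a tree is blocked. Both theorems follow from the next two lemmas.

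\begin{lemma}\label{pent}
There is a disc $P$ of ring-size 5 with a closed set $\PP$ of colorings whose restrictions to the ring are exactly the ring colorings that use all four colors.
\end{lemma}

\begin{lemma}\label{sub}
For every disc $D$ and every $r$ there is a simple disc $D^*$ with the same ring, and a map $\varphi\mapsto\varphi^*$ from colorings of $D$ to colorings of $D^*$ that preserves the ring coloring, with the following properties.
\begin{enumerate}
\item[(i)] The image $\F^*$ of a closed set $\F$ is closed.
\item[(ii)] If $S$ is a configuration on the same ring with at most five internal vertices of degree 5, then $S\cup D^*$ is an internally 6-connected triangulation.
\item[(iii)] Let $\psi$ be a coloring of $D^*$, or of $D^*$ minus one vertex, that differs from $\varphi^*$ on at most $r$ vertices. Then $\psi$ agrees with $\varphi^*$ on every ring vertex that it colors. If $\psi$ colors all of $D^*$ then $\psi=\varphi^*$.
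\end{enumerate}
\end{lemma}

\noindent We will use the following consequence of Lemma \ref{pent}. Let the ring of $P$ be $x'y_1y_2y_3y_4$.
\begin{itemize}
\item[$(*)$] Every coloring of the path $y_1x'y_4$ extends to a member of $\PP$ in which no $y_j$ has the color of $x'$.
\end{itemize}
Indeed, we may assume that $x'$ has color 4, that $y_1$ has color 1, and that $y_4$ has color 1 or 2. Give $y_2,y_3$ the colors $2,3$.

\begin{proof}[Proof of Theorem \ref{legs} from Lemma \ref{pent}]
For $m\geq4$ form a disc $P_m$ with ring $x'y_1\dots y_m$ by placing $P$ on the circuit $x'y_1y_2y_3y_m$ and triangulating the remainder with chords. The colorings of $P_m$ that restrict into $\PP$ form a closed set, and all of them use four colors on the ring. By $(*)$, every coloring of the path $y_1x'y_m$ extends to one of them. In particular $P_{d-1}$ blocks a single vertex of degree $d\ge5$.

Now let $D$ with the closed set $\F$ block $S_x$, and write $x'$ for the copy of $x$ in $D$. Glue $P_m$ to $D$ along $y_1x'y_m$. The result is a disc with the ring of $S$ and a nonempty closed set. In each member of this set, the three colors other than that of $x'$ all appear on $y_1,\dots,y_m$. An extension to $S$ would therefore give $x$ the color of $x'$, and would extend a member of $\F$ to $S_x$.
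\end{proof}

\begin{proof}[Proof of Theorem \ref{search} from Lemmas \ref{pent} and \ref{sub}]
Start with the wheel $S$ with center $v$ and ring $x_1\dots x_5$, and with $D=P$. Write $x_i'$ for the copy of $x_i$ in $D$. For $i=1,\dots,5$ in turn do the following. Let $y_1,y_8$ be the neighbors of $x_i$ on the current ring, and replace $x_i$ on the ring by a path of new vertices $y_2,\dots,y_7$. In $S$, join these to $x_i$. To $D$, glue the triangle $x_i'y_4y_5$ and two copies of $P$, on $x_i'y_1y_2y_3y_4$ and on $x_i'y_5y_6y_7y_8$. Call $\{y_1,\dots,y_4\}$ and $\{y_5,\dots,y_8\}$ the two \emph{guards} of $x_i$.

Let $\F$ be the closed set on the final disc $D$ obtained by gluing the eleven copies of $\PP$. Put $T=S\cup D^*$. The only internal vertex of degree 5 in $S$ is $v$, so $T$ is internally 6-connected. By $(*)$, some $\varphi\in\F$ extends to $S-v$ by giving each $x_i$ the color of $x_i'$. Together with $\varphi^*$ this is our initial state.

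Suppose that $\varphi\in\F$, and that a state of $T$ agrees with $\varphi$ on every ring vertex that it colors. We claim that each $x_i$ either is the hole or has color $\varphi(x_i')$. We use downward induction on $i$. The guards of $x_i$ consist of ring vertices and vertices $x_j$ with $j>i$. They are disjoint, so one of them avoids the hole. That guard carries all three colors other than $\varphi(x_i')$, which proves the claim. As $\varphi$ uses four colors on $x_1',\dots,x_5'$, the state has a hole, and the hole is one of $v,x_1,\dots,x_5$.

Now consider the states that color all of $D^*$ and restrict to a member of $\F^*$. We have just seen that each has a hole. A Kempe change takes such a state to another, by Lemma \ref{sub}(i). After an $r$-move, the colored ring vertices are unchanged by Lemma \ref{sub}(iii). So the new hole is again one of $v,x_1,\dots,x_5$. The new state therefore colors all of $D^*$, and by Lemma \ref{sub}(iii) its restriction to $D^*$ is unchanged. Thus no sequence of moves leaves this set of states.
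\end{proof}

The following standard count will be used both here and in Section 4.

\begin{lemma}\label{six}
Let $\Delta$ be a simple disc of ring-size at most 5 whose internal vertices have degree at least 5. Suppose it has an internal vertex, and at least two if the ring-size is 5. Then at least six internal vertices have degree 5.
\end{lemma}

\begin{proof}
We may assume that no smaller subdisc satisfies the hypotheses. Then the ring has no chord. Suppose a ring vertex has degree 3, with internal neighbor $y$. Deleting it leaves a disc of the same ring-size in which $y$ meets at least two edges not on the ring. By minimality this disc is a wheel or has no internal vertex. So $y$ meets two chords, the ring-size is 5, and $y$ is the only internal vertex of $\Delta$, a contradiction. Hence all ring vertices have degree at least 4, and Euler's formula gives
\[
\sum_{x\text{ internal}}(6-d(x))=6+\sum_{x\text{ on the ring}}(d(x)-4)\ge6.\qedhere
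\]
\end{proof}

\noindent A set of configurations is \emph{unavoidable} if the internal vertices of some member appear, with their adjacencies and degrees, in every internally 6-connected triangulation.

\begin{corollary}
Every finite unavoidable set of Kempe-reducible configurations has a member of ring-size at least 10.
\end{corollary}

\begin{proof}
Subdivide the faces of the icosahedron into fine triangular grids. A member $S$ that appears there has at most one internal vertex of degree 5, and the rest have degree 6. By Theorem \ref{legs} we may pass from $S$ to $S_x$, lowering the ring-size, until no vertex is exposed. At least two internal vertices remain.

Let $K$ be the graph they induce. If all of them had neighbors on the ring, $K$ would be outerplanar with triangular finite faces. It would then have two vertices that are leaves or are vertices of degree 2 in a triangle. One of these would have degree 6 in $S$ and would be exposed. So a circuit on the boundary of $K$ encloses a vertex, and by Lemma \ref{six} the boundary walk of $K$ has length $b\ge5$.

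If $K$ has $p$ vertices then it has $3p-3-b$ edges. If the ring-size is $n$, then $n+b$ edges join $K$ to the ring. Summing the degrees gives $6p-1\le 2(3p-3-b)+n+b$, that is, $n\ge b+5\geq10$.
\end{proof}

\section{The Pentagon}

We use Tait's edge formulation. Identify the four colors with $\mathbb{Z}_2^2$, and give each edge of a disc the sum of the colors of its ends. The dual of the disc is a plane cubic graph with one \emph{pendant} edge for each ring edge. Colorings of the disc, up to adding a constant, correspond to 3-edge-colorings of the dual. Deleting one color class from the dual leaves disjoint \emph{strands}, each either a circuit or an \emph{arc} between two pendant edges.

A Kempe change interchanges the two edge colors on some of these strands. Conversely, an interchange on one strand amounts to Kempe changes on all the chains to one side of it. So a permutation-invariant set of colorings is closed exactly when it is preserved by interchanges on strands. On a ring of size 5, two of the edge colors occur once each, and the ring uses four vertex colors exactly when these two edges are not consecutive.

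Our starting point is Errera's map with one pentagon removed. Take indices modulo 10. The cubic graph $E$ consists of three concentric circuits
\[
u_0u_1\dots u_9,\qquad w_0w_1\dots w_9,\qquad p_0p_2p_4p_6p_8,
\]
listed from the outside and drawn counterclockwise. It has \emph{spokes} $u_iw_i$ for odd $i$, spokes $w_ip_i$ for even $i$, and a pendant edge $e_i$ at $u_i$ for even $i$. For even $i$ put $\alpha_i=u_iu_{i+1}$ and $\beta_i=u_iu_{i-1}$. An arc entering by $e_i$ \emph{turns left} if it continues along $\beta_i$.

Let $M(i,j,l)$ be the unique perfect matching containing $e_i$, $u_jw_j$, $w_lp_l$, and no other pendant edge or spoke. Put
\[
M_0=M(0,1,2),\quad M_1=M(4,3,0),\quad M_2=M(8,9,2),\quad M_3=M(2,1,0),
\]
and obtain $M_{t+4}$ from $M_t$ by adding 6 to all indices. The sequence has period 20. Consecutive terms are disjoint, so the edges outside $M_t\cup M_{t+1}$ form a third perfect matching $L_t$. This gives twenty edge colorings $\{M_t,M_{t+1},L_t\}$. The pendant edges of $M_t$ and $M_{t+1}$ are $e_{4t}$ and $e_{4t+4}$, and these run through all five nonconsecutive pairs.

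Call the matchings $M_t$ and $L_t$ \emph{views}. The strands left by deleting a view are as follows, with circuits in parentheses and dots for increasing indices.
\[
\begin{array}{l|l}
M_0& e_4u_4u_3w_3w_2w_1w_0p_0p_2p_4w_4w_5u_5u_6e_6\\
   & e_8u_8u_7w_7w_6p_6p_8w_8w_9u_9u_0u_1u_2e_2\\ \hline
M_1& e_8u_8u_9w_9w_0w_1u_1u_0e_0\\
   & e_2u_2u_3u_4u_5w_5w_6p_6p_4w_4w_3w_2p_2p_0p_8w_8w_7u_7u_6e_6\\ \hline
M_2& e_2u_2u_1w_1w_2w_3u_3u_4e_4\\
   & e_6u_6u_5w_5w_4p_4p_2p_0w_0w_9w_8p_8p_6w_6w_7u_7u_8u_9u_0e_0\\ \hline
M_3& e_6u_6u_7w_7w_8p_8p_0p_2w_2w_1w_0w_9u_9u_8e_8\\
   & e_0u_0u_1u_2u_3w_3w_4p_4p_6w_6w_5u_5u_4e_4\\ \hline
L_0& e_4u_4\dots u_0e_0,\quad (u_1u_2u_3w_3\dots w_0p_0p_8p_6p_4p_2w_2w_1)\\
L_1& e_4u_4\dots u_8e_8,\quad (u_9\dots u_3w_3\dots w_9),\quad (w_0w_1w_2p_2p_4p_6p_8p_0)\\
L_2& e_2u_2\dots u_8e_8,\quad (u_9u_0u_1w_1w_0p_0p_8p_6p_4p_2w_2\dots w_9)\\
L_3& e_2u_2\dots u_6e_6,\quad (u_7\dots u_1w_1\dots w_7),\quad (w_8w_9w_0p_0p_2p_4p_6p_8)
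\end{array}
\]
We need three facts, all visible in the table.

\begin{itemize}
\item[(E1)] Each $M_t$ leaves two arcs and no circuit. The arcs turn left at both ends if $t$ is even, and at neither end if $t$ is odd. The arc of $L_t$ turns left at exactly one end. An arc that turns left at both ends belongs to only one view: its ends determine $t$ modulo 10, and its length distinguishes $t$ from $t+10$.
\item[(E2)] Each $L_t$ leaves an arc through five or seven of the $u_j$, and one circuit through the other $u_j$. For even $t$ there is nothing else. For odd $t$ there is one more circuit, and $L_t=L_{t+10}$.
\item[(E3)] No view contains both $\beta_i$ and $\alpha_{i+2}$. The views that contain $\alpha_i$ and the spoke at $u_{i-1}$, but not $\alpha_{i+2}$, are exactly the $L_t$ whose arc turns left at $e_i$.
\end{itemize}
For (E3), note that $M_t$ contains no $\alpha_j$ when $t$ is odd. When $t$ is even it contains no $\beta_j$, every $\alpha_j$ except $\alpha_{4t}$, and the spoke at $u_{4t+1}$. Each $L_t$ contains just two edges of the outer circuit, namely some $\alpha_j$ and one of $\beta_{j+4},\beta_{j+6}$.

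A color class that leaves $j$ strands belongs to exactly $2^{j-1}$ edge colorings, up to renaming colors. Each $M_t$ belongs to two of our twenty colorings, and so does each $L_t$ with $t$ odd. So the twenty colorings would form a closed set if every $L_t$ left one strand fewer. We will rebuild the graph so that it does.

A \emph{label} is a set of views containing exactly one of $M_t,M_{t+1},L_t$ for each $t$. It is \emph{absent} in the views it contains and \emph{present} in the others. The label of an edge of $E$ is the set of views containing the edge. A \emph{frame} is a partition of the views into three labels. Any two disjoint labels belong to a frame.

A \emph{network} is a plane drawing of disjoint \emph{boxes} joined by disjoint labeled \emph{wires}, with five pendant wires. Each box has a frame containing the labels of its wires. For each label $\ell$ of its frame the box also has a \emph{tangle}: a set of disjoint curves in the box, some possibly closed, that pair up the ends of the wires not labeled $\ell$. A view \emph{selects} in every box the tangle of the absent label. The selected tangles and the present wires make up the \emph{curves} of the view. The graph $E$ is itself a network, with a box for each vertex and a single arc in each tangle.

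\begin{lemma}\label{box}
Suppose the wires of a box have at least two different labels, and no tangle of the box has a closed curve. Then the box can be filled with a plane cubic graph, properly edge-colored by the frame, in which deleting any label leaves the corresponding tangle.
\end{lemma}

\begin{proof}
Put the ends of the wires on a line. Each tangle is a noncrossing matching of the ordered list of ends having two of the labels. Given neighboring ends with different labels, we can put a vertex on each, join the two vertices by an edge with the third label, and continue the wires with their labels exchanged. This creates no two-colored circuit and preserves all three ordered lists. So we may rearrange the labels at will.

If no label occurs twice then, by parity, each occurs once, and a single vertex will do. Otherwise call the labels $1,2,3$, where 1 occurs at least twice and 2 occurs. In the list for labels 1 and 2, some two consecutive ends are matched. Rearrange the labels so that these ends are neighbors, labeled 1 and 2. Join them to a new vertex whose third edge is labeled 3. The new end takes the place of an old one in each of the other two lists. There are now fewer ends, and labels 1 and 3 both occur, so induction applies.
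\end{proof}

A change to one tangle is felt by all views that select it. The next lemma allows a more selective change. Let $\pi$ be a directed part of a curve of a view $V$, beginning and ending inside boxes. A view is \emph{affected} if it selects the same tangle as $V$ in every box that $\pi$ visits. A \emph{bridge} of a tangle is a segment in the box that meets the tangle only at its two ends.

\begin{lemma}\label{splice}
Suppose one bridge leaves the start of $\pi$ to the left and another leaves the end of $\pi$ to the right. The network can be changed near $\pi$ and these bridges so that the following hold.
\begin{enumerate}
\item[(i)] In an unaffected view the curves only acquire detours.
\item[(ii)] In an affected view in which the bridges lead to two different closed curves, neither containing $\pi$, these two curves merge with the curve of $\pi$. The other curves are unchanged.
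\end{enumerate}
\end{lemma}

\begin{proof}
Replace $\pi$, on its wires and in the tangles selected by $V$, by three parallel copies, numbered $1,2,3$ from the left. At the start of $\pi$ attach the incoming curve to copy 3. Cut open the curve across the first bridge, and lead its two ends along the bridge to copies 1 and 2. At the end of $\pi$ attach the outgoing curve to copy 1, and attach the curve across the second bridge to copies 2 and 3 in the same way.

Now take a tangle not selected by $V$ in which a wire of $\pi$ is present. If $\pi$ leaves the box by this wire, attach the old curve to copy 1 and join copies 2 and 3 to each other. If $\pi$ enters by this wire, attach the old curve to copy 3 and join copies 1 and 2.

In an unaffected view, consider a maximal part of $\pi$ that lies on a curve. If it contains neither end of $\pi$, its three copies form a zigzag that replaces it. If it contains the start, copy 3 replaces it, and copies 1 and 2 form a detour of the curve across the bridge. The case of the end is symmetric. This proves (i). In case (ii), the curve runs forward on copy 3, around the second closed curve, back on copy 2, around the first closed curve, and forward on copy 1.
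\end{proof}

\begin{proof}[Proof of Lemma \ref{pent}]
We modify the network $E$ in four steps.

\emph{Step 1.} For each even $i$, put a new box $z_i$ outside the outer circuit, between $e_i$ and $e_{i+2}$. By (E3) we can give it a frame containing the labels of $\beta_i$ and $\alpha_{i+2}$. Add three \emph{cables}, each a pair of parallel wires:
\begin{itemize}
\item $c_1$ from $u_{i-1}$ to $u_i$ along the inner side of $\beta_i$, labeled like $\beta_i$;
\item $c_2$ from $u_i$ to $z_i$, labeled like $\beta_i$;
\item $c_3$ from $u_{i+2}$ to $z_i$, labeled like $\alpha_{i+2}$.
\end{itemize}
In each tangle of its first box in which a cable is present, cut the original arc and lead its two ends to the cable. In each such tangle of its last box, join the two wires of the cable to each other. There is one exception: in the tangle of $u_i$ with $\alpha_i$ absent, join $c_1$ to $c_2$ by two parallel arcs, and leave the original arc alone. These arcs do not cross, since the cyclic order of the present wires at $u_i$ is $e_i,\beta_i,c_1,c_2$. In every view the curves have only acquired detours.

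\emph{Step 2.} In the tangle of each $u_i$ with $\alpha_i$ absent, add a small closed curve, the \emph{loop}, to the left of the arc from $e_i$ to $\beta_i$. Every view now has one loop at each left turn of its arcs. Draw nine parallel bridges from the arc to the loop. We will use them in order, beginning with the one farthest from $e_i$. Then no path $\pi$ below passes the foot of an unused bridge, so the unused bridges remain available.

\emph{Step 3.} For each even $i$, take a view $L_t$ whose arc turns left at $e_i$. Let $\pi$ start at a bridge to the loop in $u_i$, follow $\beta_i$ to $u_{i-1}$, and continue along $c_1$ and $c_2$ into $z_i$. There, draw a bridge to the turn of $c_3$. This turn lies on the circuit through $u_{i+1}$ and $u_{i+2}$, which is to the right of the arc. Apply Lemma \ref{splice}. By (E3), the affected views are exactly the $L_t$ that turn left at $e_i$. In each of them the arc, the loop and that circuit become one curve.

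\emph{Step 4.} For each even $t$ and each of the two arcs of $M_t$ in turn, let $\pi$ be the part of its current curve between bridges to the loops at its two ends. The first loop is on the left of $\pi$ and the second is on the right. Since $\pi$ visits every box of the original arc, (E1) shows that $M_t$ is the only affected view. Lemma \ref{splice} merges both loops into the arc. This step uses the other eight bridges in each $u_i$.

Now $M_t$ has two curves, and $L_t$ has one curve for even $t$ and two for odd $t$. All loops were cut open in Step 3, so no tangle has a closed curve. Fill the boxes by Lemma \ref{box}. In the resulting cubic graph, the edges absent in a view form a perfect matching, whose strands are the curves of the view. Different views give different matchings, as all the labels of $E$ still occur. So we again have twenty different edge colorings, and by counting strands, every edge coloring that shares a class with one of them is one of them.

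The cubic graph is connected, because $L_0$ leaves a single strand. Its dual is therefore bounded by a circuit of length 5, and it is loopless because it has a coloring. This dual is $P$, and the twenty edge colorings give $\PP$.
\end{proof}

\section{Subdivision}

It remains to prove Lemma \ref{sub}. The idea is to replace each triangle by a large piece of the triangular lattice, colored periodically. This destroys short circuits and makes the coloring rigid. It also turns each strand into many parallel strands, which we must join up again.

Every edge that we create will be \emph{named} by an edge of $D$. Every triangle that we create will have a \emph{parent} triangle of $D$, and its edges will be named by the three edges of its parent. The ring edges of $D^*$ will be named by themselves. We define $\varphi^*$ by giving each edge the edge color of its name, and keeping the colors of the ring vertices.

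Call an edge \emph{regular} if, in the quadrilateral formed by its two triangles, opposite sides have equal names. The four vertices of this quadrilateral then have different colors in every $\varphi^*$. To \emph{flip} a regular edge is to replace it by the other diagonal, with the same name. A flip does not change the vertex colors. When the color of the edge is the deleted one, the flip reconnects the two strand segments on either side of it. When another color is deleted, a single segment crosses both triangles, with the same ends before and after the flip.

We also need the icosahedron. For $\{i,j,l\}=\{1,2,3\}$ it has the edges
\[
a_ia_j,\quad a_ib_j,\quad a_ic_i,\quad b_ic_j,\quad b_id_i,\quad c_id_j,\quad d_id_j.
\]
Color $a_i$ and $b_i$ with $i$, color $c_i$ with 4, and color $d_i$ with $i+1$ modulo 3. Colors 1 and 2 induce the path $b_2a_1a_2b_1d_1d_3$. Colors 1 and 4 induce the path $a_1c_1d_3c_2b_1c_3$. By symmetry every pair of colors induces a path, so deleting any edge color leaves a single strand.

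To \emph{refine} a triangle, identify it with $a_1a_2a_3$ and replace it by the other 19 faces. An edge with colors $\{i,j\}$ or $\{l,4\}$ takes the name of $a_ia_j$. Refining creates no new strand. The strand through a refined triangle turns both left and right, since the 19 faces have no common vertex.

Refining has one more useful property: each of the twelve vertices meets two consecutive regular edges inside the triangle. For $a_1$, the neighbors $a_2,b_3,c_1,b_2,a_3$ have colors $2,3,4,2,3$, and the other $a_i$ are similar. The five neighbors of any other vertex are colored in the pattern $1,2,1,2,3$, which contains $1,2,3,1$.

\begin{proof}[Proof of Lemma \ref{sub}]
We may assume $r\ge5$. Let $m\geq1000r$ be odd, and put $k=2m-1$.

Refine all triangles repeatedly, until each triangle of $D$ contains $3k$ pairwise disjoint triangles that avoid its boundary. Call these \emph{rooms}. Refine all triangles once more, and call the resulting triangles \emph{big}. Divide each big triangle into a grid of $k^2$ small triangles, and name each small edge like the side parallel to it. Edges in the interior of a big triangle are regular.

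A strand now consists of $k$ parallel \emph{rows}, numbered from the left. Rows $i$ and $i+1$ are separated by a path of edges of the deleted color, which we call \emph{line $i$}. In each big triangle, line $i$ is a segment of length $i$ or $k-i$, according to the direction of the turn. So in each room it has a segment of length at least $k/2$. To flip a line in a room means to flip a middle edge of such a segment.

Consider a triangle of $D$ and one of the three ways in which a strand can cross it. Flip each of the $k-1$ lines once, in such rooms that the strand meets the flips of the odd lines before those of the even lines. Use each room at most once in all. Afterwards the rows $(1,2),\dots,(k-2,k-1)$ are joined in pairs at the entrance, and the rows $(2,3),\dots,(k-1,k)$ are joined in pairs at the exit. One more curve runs from row $k$ at the entrance to row 1 at the exit, and there is no closed curve. This description is the same for both directions of travel. Where the strand passes from one triangle of $D$ to the next, the two pairings form a single zigzag from row 1 to row $k$.

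Each ring edge $e$ has become a path of length $k$, which we close off with a \emph{cap}. Cut the icosahedron open along $a_1a_2$. Name both copies of this edge by $e$, and use for the other two names the other edges of the triangle of $D$ at $e$. That triangle is the parent of the cap. Refine and divide the cap as above, with $m$ in place of $k$. Its boundary has $2m=k+1$ edges. Glue $k$ of them to the path. The remaining edge, which is the new ring edge, is to be one of the two boundary edges at $a_1$. Choose it so that the other one is glued to row 1, as seen on entering $D$ through $e$.

For each of the two deleted colors other than that of $e$, the cap has $m$ rows running from one copy of $a_1a_2$ to the other. Number them from $a_2$, and flip lines $1,3,\dots,m-2$. This joins the new ring edge to row 1 of the parent, and joins the rows $(2,3),\dots,(k-1,k)$ in pairs. So the cap behaves like the exit of a triangle.

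When the color of $e$ is deleted, the cap has $m$ closed rows. Flip each of the $m-1$ lines once, which merges them into one closed curve. Merge this curve with the adjacent row of the parent by flipping an edge of the glued path, a quarter of the way along it. We can make that edge regular by our choice of the two other names in the cap. This completes the construction of $D^*$.

\medskip
\noindent\emph{Proof of (i).} Each strand of $\varphi$ has become a single strand of $\varphi^*$. It passes through exactly the triangles whose parents lie on the old strand. An interchange on the new strand therefore corresponds to the interchange on the old one, and $\F^*$ is closed.

\medskip
For the other two parts, call the vertices of big triangles \emph{corners}. The ring, the corners not on the ring, and the flips are pairwise at distance more than $100r$. Hence a connected set of at most $r$ vertices lies, together with its neighbors, in a region of one of two kinds:
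\begin{itemize}
\item[(a)] the $20r$-neighborhood of the ring or of another corner, which consists of $60^\circ$ sectors of the lattice and contains no flip;
\item[(b)] a piece of lattice that contains no corner and at most one flip, and lies in at most two big triangles meeting along a side.
\end{itemize}

\noindent\emph{Proof of (ii).} This description shows that $D^*$ is simple and that its ring has no chord. In $S\cup D^*$ the corners have degree at least 5, and those on the ring have degree greater than 6. Each flip creates two vertices of degree 5 and two of degree 7. All other vertices of $D^*$ have degree 6. A circuit of length at most 5 lies in a region as above, where we add $S$ to the neighborhood of the ring. Each such region is a disc with at most five vertices of degree 5. By Lemma \ref{six} the circuit is not short.

\medskip
\noindent\emph{Proof of (iii).} Let $Y$ be a component of the set on which $\psi$ differs from $\varphi^*$, the hole included. Call $y\in Y$ \emph{forced} if it has three neighbors outside $Y$ with different colors. A forced vertex must be the hole, since otherwise it would keep its color. Three consecutive neighbors of a vertex have different colors whenever the edge to the middle one is regular.

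Suppose first that $Y$ lies in a region of kind (a). By the last refinement, every corner has three consecutive sectors that are separated by regular edges. They form a \emph{half-plane}, all of whose interior edges are regular. Order its vertices by distance from its boundary, breaking ties by position along the boundary. Every vertex has three later neighbors in the half-plane, and they have different colors. So if $Y$ meets the half-plane, its last vertex there is forced. Thus $Y$ misses every half-plane that does not contain the hole.

Before the last refinement, each ring vertex lay in two triangles having no other common vertex. So it has two half-planes that meet only at that vertex. If the vertex is not the hole, one of them avoids the hole, and the vertex is not in $Y$. This proves the first assertion of (iii).

Now assume that there is no hole. We show that $Y$ cannot exist. In case (a), suppose that one side of a sector misses $Y$ but the sector meets $Y$. Among the vertices of $Y$ in the sector that are farthest from the corner, take the one nearest to that side. It has three consecutive neighbors in the sector outside $Y$, so it is forced, which is impossible. Starting from the half-planes and proceeding sector by sector, we find that $Y$ misses the whole region.

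In case (b), order the vertices by signed distance from the common side (or from any side, if there is only one big triangle), breaking ties by position along it. Before the flip, every vertex has three later neighbors with different colors, and three earlier neighbors with different colors. Without a flip, the last vertex of $Y$ is therefore forced. A flip deletes just one edge $st$, say with $s$ earlier than $t$. The last vertex of $Y$ is then forced unless it is $s$, and the first is forced unless it is $t$. These cannot both hold. Hence $\psi=\varphi^*$.
\end{proof}

\end{document}
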